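\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\dd{{\rm d}}\def\ii{{\rm i}}
\def\E{\mathbb{E}}\def\Pf{\mathop{\rm Pf}\nolimits}\def\sgn{\mathop{\rm sgn}\nolimits}
\def\beq{\begin{equation}}\def\eeq{\end{equation}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Grassmann numbers and spinor fields\\ as ordinary random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper makes the literal interpretation of Grassmann numbers, as commuting amplitudes times anticommuting unit vectors, work with a probability measure in place of a signed one. For Gaussian integrals in $n$ variables with normalized covariance, amplitudes of order $n^{1/8}$ are always sufficient and are in general necessary. Below this threshold the least total variation at amplitude $R\geq1$ is $\exp\Theta(n/R^4)$ in the worst case. As a consequence, spinor fields can be realized by non-orthonormal vierbeins distributed according to a positive measure. For massive Wilson fermions, amplitudes of order $\log n$ suffice.
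\end{abstract}

\noindent{\bf 1. Introduction}

Our aim is to turn fermionic expectation values into averages in the everyday sense of the word. This raises two questions:

1) Can Grassmann numbers be drawn from a probability distribution that reproduces every correlation function exactly, and how large must they then be?

2) Can that distribution be read as a distribution of vector fields?

The starting point is the proposal of Sverdlov \cite{S1}. There a Grassmann number is a commuting amplitude times an anticommuting unit vector, the amplitude is integrated against a measure $\xi$, and a spinor is a departure of four vectors from orthonormality. The measure $\xi$ has total mass zero, so it cannot be positive. It also carries no dynamics, since the exponential of the action is still expanded inside the exterior algebra. Later versions use surface, volume or contour integrals with directed measures, in a limit of infinite dimension \cite{S2,S3}. An earlier contour interpretation is due to Rabin \cite{Rabin}.

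Probabilities have been attached to fermions in other ways. Kupsch \cite{Kupsch} combines genuine measures with an ordering prescription. Wetterich \cite{Wett} uses signed square roots of classical probabilities. Polyakov \cite{Pol} puts a probability distribution on the whole Grassmann algebra, with a Berezin integral still to be done on each sample. For commuting variables, Weingarten \cite{Wein} and Salcedo \cite{Sal} show that complex weights can be replaced by positive ones on a complexified space, whose support may have to be wide. So positivity alone is not the difficulty. The difficulty is the size of the variables, which controls the noise in every correlation function.

The closest quantitative result known to us is that of McNulty, Calegari and Oszmaniec \cite{MCO}. They measure jointly all products of a fixed even number $k$ of $n$ Majorana operators, with the signal reduced by a factor of order $n^{-k/4}$, and show that this is optimal for $k\leq10$. It corresponds to a size $n^{1/4}$ per variable. Their procedure works for an unknown state. Ours is built for a given Gaussian weight, treats all $k$ at once, and has a smaller exponent, which we prove to be optimal.

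In Section 2 we keep the Grassmann numbers of \cite{S1}, allow complex amplitudes of modulus at most $R$, and put all of the dynamics into the measure. We find the following:

(i) For $R\geq 5000\,n^{1/8}$ there is always a probability measure. It needs only one random sign per variable and one overall phase.

(ii) For $1\leq R\leq n^{1/8}/3$ there need not be one, and the worst case of the least total variation is $\exp\Theta(n/R^4)$.

(iii) The exponent $1/8$ cannot be lowered by reordering the unit vectors.

In Section 3 we answer the second question. The two degrees of freedom of the frame that had no definite role in \cite{S1} supply the phase in (i). In Section 4 we show that locality reduces the amplitude to $O(\log n)$, and apply this to an interacting lattice gauge theory.

\bigskip
\noindent{\bf 2. Literal interpretation by a probability measure}

\medskip
\noindent{\bf 2.1\; What the measure has to do}

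Let $\hat r_1,\ldots,\hat r_n$ generate a complex exterior algebra. For $I=\{i_1<\cdots<i_k\}$ write $\hat r_I=\hat r_{i_1}\wedge\cdots\wedge\hat r_{i_k}$ and $x_I=x_{i_1}\cdots x_{i_k}$. We need only the scalar part of the dot product of \cite{S1}, namely $\hat r_I\cdot\hat r_J=\delta_{IJ}$. The Grassmann numbers are $\theta_i=x_i\hat r_i$ with $x_i\in\mathbb C$. Put $u=\sum_I\hat r_I$. Given a measure $\mu$ on the amplitudes, the average of a bounded Borel function $F$ with values in the algebra is
\beq
\langle F\rangle=\int u\cdot F(x)\,\dd\mu(x).\label{avg}
\eeq
As in \cite{S1}, $F$ does not have to be algebraic. The element $u$ does not depend on the action.

For polynomials in the $\theta_i$ we want (\ref{avg}) to equal the normalized Berezin integral with weight $\exp(-\frac12\theta^TK^{-1}\theta)$, where $K$ is a complex antisymmetric matrix. By Wick's rule this is the requirement
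\beq
\int x_I\,\dd\mu=\Pf K_I\qquad\mbox{for all }I\subset\{1,\ldots,n\}.\label{mom}
\eeq
Here $K_I$ is the principal submatrix, and its Pfaffian is $1$ for empty $I$ and $0$ for odd $|I|$. Products taken in any other order, or with repetitions, then come out correctly because of the wedge product. Condition (\ref{mom}) also makes sense for singular $K$.

\medskip
\noindent{\em Definition:\/} A {\em measure of amplitude $R$ for $K$} is a complex Borel measure on $\{x\in\mathbb C^n:|x_i|\leq R\mbox{ for all }i\}$ that satisfies (\ref{mom}). We call $K$ {\em normalized} if $\sum_j|K_{ij}|^2\leq1$ for every $i$.
\medskip

Every $K$ of operator norm at most $1$ is normalized. Multiplying $K$ by $\lambda>0$ multiplies amplitudes by $\sqrt\lambda$, so the normalization only fixes the unit. Since $\mu$ has total mass $1$, its total variation obeys $\|\mu\|\geq1$, with equality exactly when $\mu$ is a probability measure. In that case one sample estimates a $k$-point function with variance at most $R^{2k}$.

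\medskip
\noindent{\bf Theorem 1.} {\em Let $n\geq2$.

(a) If $R\geq5000\,n^{1/8}$, every normalized $K$ has a probability measure of amplitude $R$. It can be chosen so that
\beq
x_i=R\,t\,s_i,\qquad s_i\in\{\pm1\},\quad t\in\mathbb C,\ |t|=1.\label{form}
\eeq

(b) For any $R>0$, every normalized $K$ has a measure of amplitude $R$ with $\|\mu\|\leq\exp(n/(4R^4))$.

(c) If $1\leq R\leq n^{1/8}/3$, there is a real $K$ of operator norm $1$ all of whose measures of amplitude $R$ have $\|\mu\|\geq\exp(n/(224R^4))$.}
\medskip

An entry $K_{12}=1$ already forces $R\geq1$ for a probability measure. Hence, for every $n\geq2$, the least amplitude at which all normalized $K$ have probability measures lies between $n^{1/8}/3$ and $5000\,n^{1/8}$. We have not tried to optimize the constants.

\bigskip
\noindent{\bf 2.2\; How large the amplitudes must be}

We first see what (\ref{mom}) forces. For any polynomial $P$ we have $|\int P\,\dd\mu|\leq\|\mu\|\sup|P|$, as in the support bounds of \cite{Sal}. We take $P$ to be a determinant. The pairing used below joins each of one set of blocks to each of another exactly once; a similar arrangement serves a different purpose in \cite{MCO}.

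\medskip
\noindent{\em Proof of Theorem 1(c).\/} Take $2m^2$ indices $(a,b)$ and $(a,b)'$, with $1\leq a,b\leq m$. The unprimed ones come first, ordered by $a$ and then by $b$. The primed ones follow, ordered by $b$ and then by $a$. Let $K_{(a,b),(a,b)'}=1=-K_{(a,b)',(a,b)}$, and let all other entries vanish.

For a permutation $\sigma$ of $\{1,\ldots,m\}$, let $I_\sigma$ consist of all $(a,\sigma(a))$ and $(a,\sigma(a))'$. The off-diagonal block of $K_{I_\sigma}$ is the permutation matrix of $\sigma$, so $\Pf K_{I_\sigma}=(-1)^{m(m-1)/2}\sgn\sigma$. Therefore
\beq
P(x)=\det\big(x_{(a,b)}\,x_{(a,b)'}\big)_{a,b}=\sum_\sigma\sgn\sigma\;x_{I_\sigma}
\eeq
has $|\int P\,\dd\mu|=m!\geq(m/e)^m$. On the other hand, Hadamard's inequality gives $|P|\leq m^{m/2}R^{2m}$. Choose $m=\lceil e^4R^4\rceil\leq56R^4$. The ratio of these two numbers is then at least $e^m$.

Since $n\geq3^8R^8\geq2m^2$, we can place $J=\lfloor n/(2m^2)\rfloor\geq n/(4m^2)$ copies of this matrix along the diagonal, one after another. Any remaining indices play no role. Pfaffians multiply over the copies, so the product of the $J$ polynomials gives $\|\mu\|\geq e^{Jm}\geq\exp(n/(224R^4))$. \qed

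\medskip
\noindent{\bf 2.3\; From signed measures to positive ones}

\noindent{\em Proof of Theorem 1(b).\/} Put $\omega=\sum_{i<j}K_{ij}\hat r_i\wedge\hat r_j$, so that $\omega^p/p!=\sum_{|I|=2p}\Pf K_I\,\hat r_I$. By the normal form of antisymmetric matrices under unitary congruence \cite{Youla}, $\omega=\sum_j\lambda_j\,v_{2j-1}\wedge v_{2j}$ in some unitary basis, with $\lambda_j\geq0$ and $\sum\lambda_j^2=\sum_{i<j}|K_{ij}|^2\leq n/2$. Computing the Hermitian norm of $\omega^p/p!$ in both bases gives
\beq
\sum_{|I|=2p}|\Pf K_I|^2=\sum_{j_1<\cdots<j_p}\lambda_{j_1}^2\cdots\lambda_{j_p}^2\leq\frac{(n/2)^p}{p!}.
\eeq
Let $x=Rs$, and give $s\in\{\pm1\}^n$ the density $\sum_IR^{-|I|}\Pf K_I\,s_I$ relative to the uniform distribution. The $s_I$ are orthonormal, so (\ref{mom}) holds. The total variation is at most the $L^2$ norm of the density, which is at most $\exp(n/(4R^4))$. \qed

This bound stays finite as $n\to\infty$ only if $R$ is at least of order $n^{1/4}$. To do better we treat each degree separately.

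\medskip
\noindent{\em Definition:\/} If $f$ is a complex function on the $k$-element subsets of $\{1,\ldots,n\}$, let $\|f\|_*$ be the minimum of $\sum_s|\nu(s)|$ over all $\nu:\{\pm1\}^n\to\mathbb C$ such that $\sum_s\nu(s)s_I=f(I)$ for $|I|=k$.
\medskip

This is a norm, and it has three properties that we shall use.

(N1) If $f(I)=\E[Wy_I]$ for a complex random variable $W$ and real random variables $|y_i|\leq1$, then $\|f\|_*\leq\E|W|$. To see this, take $\nu(s)=\E[W\prod_i(1+s_iy_i)/2]$.

(N2) $\|f\|_*\leq(\sum_I|f(I)|^2)^{1/2}$. This is (N1) with independent uniform signs $y_i$ and $W=\sum f(I)y_I$.

(N3) $\|fg\|_*\leq\|f\|_*\|g\|_*$. This follows by convolving the two functions $\nu$ on the group $\{\pm1\}^n$.

Let $f_k(I)=\Pf K_I$ for $|I|=k$. The next step is a form of the usual device of trading a complex weight for a random phase \cite{Wein,Sal}.

\medskip
\noindent{\bf Lemma 1.} {\em If $\|f_k\|_*\leq r^k$ for all even $k\geq2$, and $R\geq\sqrt3\,r$, then $K$ has a probability measure of the form (\ref{form}).}

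\medskip
\noindent{\em Proof.\/} Let $\nu_k$ represent $f_k$, with $\sum_s|\nu_k(s)|\leq r^k$. Relative to normalized arc length in $t$ and counting measure in $s$, take the density
\beq
\rho(t,s)=2^{-n}\pi_0+\sum_{k=2,4,\ldots}2R^{-k}\Big(|\nu_k(s)|+{\rm Re}\big(\nu_k(s)t^{-k}\big)\Big).
\eeq
Each term of the sum is nonnegative. Their total mass is at most $2\sum_{p\geq1}3^{-p}=1$, so we can choose $\pi_0\geq0$ to make the mass of $\rho$ equal to $1$. For $j\geq1$, the integral of $t^j\rho$ over $t$ is $R^{-j}\nu_j(s)$ if $j$ is even and $0$ if $j$ is odd. This gives (\ref{mom}). \qed

It remains to prove that $\|f_k\|_*^{1/k}=O(n^{1/8})$. We cut $f_k$ into pieces and estimate each piece in two ways. One estimate costs about $k^{1/4}$ per variable and the other about $(n/k)^{1/4}$. Their geometric mean is $n^{1/8}$, and the second has enough extra decay to let us add up the pieces.

\bigskip
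\noindent{\bf 2.4\; First estimate: one weight for many pairings}

From now on $k=2p$ and $[k]=\{1,\ldots,k\}$. Given disjoint sets of indices $V_1,\ldots,V_k$, a {\em transversal} is a set $\{i_1,\ldots,i_k\}$ with $i_a\in V_a$.

\medskip
\noindent{\bf Lemma 2.} {\em Let $O\subset[k]$ have $p$ elements, let $\mathcal M$ be a family of bijections from $O$ to $[k]\setminus O$, and let $|c_M|\leq1$ for $M\in\mathcal M$. Let $B$ be any complex matrix whose rows have Euclidean norm at most $1$. Define
\beq
g(I)=\sum_{M\in\mathcal M}c_M\prod_{a\in O}B_{i_ai_{M(a)}}
\eeq
on transversals, and $g(I)=0$ on other $k$-element sets. Then $\|g\|_*\leq6^p|\mathcal M|^{1/2}$.}

\medskip
\noindent{\em Proof.\/} We use the dual form of Khintchine's inequality twice; for this classical technique see \cite{Blei}. Let $z_j$ be independent uniform signs and $X=\sum b_jz_j$ with real $b_j$. From $\E X^4\leq3|b|^4$ and H\"older's inequality we get $\E|X|\geq|b|/\sqrt3$. By the Hahn--Banach theorem, for every real vector $c$ there is therefore a real function $\Phi(c;z)$ with
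\beq
|\Phi(c;z)|\leq\sqrt3\,|c|,\qquad\E[\Phi(c;z)z_j]=c_j.\label{phi}
\eeq

Splitting each of the $p$ factors of $g$ into real and imaginary parts gives $2^p$ terms. Since the $V_a$ are disjoint, each term is a power of $\ii$ times a function of the same form with a real matrix. So it is enough to prove the bound $3^p|\mathcal M|^{1/2}$ for real $B$.

Take independent uniform signs $z_j$ for the indices $j$, $w_{ab}$ for $a\in O$ and $b\notin O$, and $\zeta_a$ for $a\in[k]$. For $i\in V_a$ with $a\in O$, and for $b\notin O$, put
\beq
X_{ib}=\Phi\big((B_{ij})_{j\in V_b};(z_j)_{j\in V_b}\big),\qquad
y_i=\frac{\zeta_a}{3}\,\Phi\big((X_{ib})_{b\notin O};(w_{ab})_{b\notin O}\big).
\eeq
By (\ref{phi}), $\sum_bX_{ib}^2\leq3$ and $|y_i|\leq1$. For $j\in V_b$ with $b\notin O$ put $y_j=\zeta_bz_j$. Set all other $y_i$ to zero, and let
\beq
W=3^p\,\zeta_1\cdots\zeta_k\sum_{M\in\mathcal M}c_M\prod_{a\in O}w_{aM(a)}.
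\eeq
Different $M$ give orthonormal monomials, so $\E|W|\leq3^p|\mathcal M|^{1/2}$.

Now let $|I|=k$. The average of $Wy_I$ over $\zeta$ vanishes unless every $|I\cap V_a|$ is odd, that is, unless $I$ is a transversal. For a transversal, the average over $\zeta$ and $w$ is
\beq
\sum_Mc_M\prod_{a\in O}X_{i_aM(a)}\,z_{i_{M(a)}}.
\eeq
The $p$ factors of each product depend on disjoint sets of signs $z_j$. Averaging over these gives $g(I)$, and (N1) finishes the proof. \qed

To apply this to a Pfaffian, an index must determine its own rank within $I$. We arrange this by a dyadic decomposition, of the kind used for triangular truncation \cite{KP}. Adding zero rows and columns, assume $n=2^L$, and write the indices as binary words of length $L$ in lexicographic order. Choose $\ell$ with $2^\ell\leq k<2^{\ell+1}$.

\medskip
\noindent{\em Definition:\/} The {\em type} $\tau$ of $I=\{i_1<\cdots<i_k\}$ is the list $(\beta_1,\ldots,\beta_k;d_1,\ldots,d_{k-1})$ defined as follows. The word $\beta_a$ consists of the first $\ell$ digits of $i_a$. If $\beta_a\neq\beta_{a+1}$, then $d_a=0$. Otherwise $\ell+d_a$ is the first position at which $i_a$ and $i_{a+1}$ differ.
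\medskip

The $\beta_a$ are nondecreasing, so they can be chosen in at most $\binom{2^\ell+k-1}{k}\leq4^k$ ways. Each $d_a$ takes at most $L$ values. Hence there are at most $(4L)^k$ types. For a type $\tau$ that occurs, let $1_\tau$ be its indicator, and let $V_a$ be the set of all $a$-th elements of sets of type $\tau$.

\medskip
\noindent{\bf Lemma 3.} {\em The sets $V_a$ are disjoint. If $g$ vanishes outside their transversals, then $\|1_\tau g\|_*\leq\|g\|_*$.}

\medskip
\noindent{\em Proof.\/} Let $a<b$. If $\beta_a\neq\beta_b$, the first $\ell$ digits separate $V_a$ from $V_b$. Otherwise put $h=\ell+\min_{a\leq c<b}d_c$. In any set of type $\tau$ the words $i_a,\ldots,i_b$ agree before position $h$, and their digit at $h$ is nondecreasing and not constant. So that digit is $0$ throughout $V_a$ and $1$ throughout $V_b$.

It follows that a transversal has type $\tau$ exactly when, for each $a$ with $d_a\geq1$, the words $i_a$ and $i_{a+1}$ share their first $\ell+d_a-1$ digits. For each such $a$, attach an independent uniform sign to every word of that length. Let $y_i$ start at $1$ and, for each such $a$ with $i\in V_a\cup V_{a+1}$, multiply it by the sign attached to the corresponding prefix of $i$. Then $\E y_I=1_\tau(I)$ on transversals. Now use (N1) and (N3). \qed

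Recall that
\beq
\Pf K_I=\sum_M\sgn M\prod_{\{a<b\}\in M}K_{i_ai_b},\label{wick}
\eeq
where $M$ runs over the pairings of $[k]$. Write $M(a)$ for the partner of $a$. We group the pairings according to the sets
\beq
O=\{a:M(a)>a\},\qquad Q=\{a:M(a)=a+1\}.
\eeq
Since $Q\subset O\subset[k]$, there are at most $3^k$ groups. Let $f_{\tau,O,Q}$ be $1_\tau$ times the part of (\ref{wick}) coming from one group. Then $f_k$ is the sum of all the $f_{\tau,O,Q}$. With $q=|Q|$, a group has at most $(p-q)!\leq k^{p-q}$ members, so Lemmas 2 and 3 give
\beq
\|f_{\tau,O,Q}\|_*\leq6^p\,k^{(p-q)/2}.\label{first}
\eeq

\medskip
\noindent{\bf 2.5\; Second estimate: close neighbours are rare}

We need the following inequality for a complex $p\times p$ matrix $H$:
\beq
|\det H|^2\leq e^p\,{\rm per}\big(|H_{ab}|^2\big).\label{per}
\eeq
It follows from the scaling argument used for permanents in \cite{LSW}. By continuity assume that no entry vanishes. Both sides transform in the same way when rows and columns are rescaled. By Sinkhorn's theorem \cite{Sink}, a matrix with positive entries can be rescaled to be doubly stochastic, so assume that $(|H_{ab}|^2)$ is doubly stochastic. Then $|\det H|\leq1$ by Hadamard's inequality. By the Egorychev--Falikman theorem \cite{EF}, the permanent of a doubly stochastic matrix is at least $p!/p^p\geq e^{-p}$. This proves (\ref{per}).

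\medskip
\noindent{\bf Lemma 4.} {\em Let $K$ be normalized and let $\bar d=\sum_{a\in[k-1]\setminus Q}d_a$. Then}
\beq
\|f_{\tau,O,Q}\|_*\leq7^p\,(n/k)^{p/2}\,2^{-\bar d/14}.\label{second}
\eeq

\noindent{\em Proof.\/} A bijection $M:O\to[k]\setminus O$ belongs to the group when, for each $a\in O$, we have $M(a)>a$, and $M(a)=a+1$ exactly if $a\in Q$. These conditions concern one pair at a time. Moreover, $\sgn M$ is the sign of this bijection times a sign that depends only on $O$. So for $I$ of type $\tau$, the number $\pm f_{\tau,O,Q}(I)$ is the determinant of $(K_{i_ai_b})_{a\in O,\,b\notin O}$ with the forbidden entries replaced by zero. By (\ref{per}),
\beq
\sum_I|f_{\tau,O,Q}(I)|^2\leq e^p\sum_M\ \sum_{I\ {\rm of\ type}\ \tau}\ \prod_{\{a,b\}\in M}|K_{i_ai_b}|^2,\label{pos}
\eeq
where $M$ runs over the group.

Fix $M$. Say that two different elements $a,a'$ of $[k-1]\setminus Q$ conflict if $\{a,a+1\}$ and $\{a',a'+1\}$ overlap or are joined by a pair of $M$. An element has at most two conflicts of the first kind and four of the second. Hence $[k-1]\setminus Q$ splits into seven classes without internal conflicts. One of them, $P$, has $\sum_{a\in P}d_a\geq\bar d/7$.

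The sets $\{a,a+1\}$ with $a\in P$ are disjoint. Their union contains no pair of $M$, because $P$ has no conflicts and does not meet $Q$. We can therefore enlarge this union to a set $S$ that contains exactly one member of every pair of $M$. Assign one such $(P,S)$ to each $M$. As $P\subset S\subset[k]$, at most $3^k$ values of $(P,S)$ occur.

Consider all terms $(M,I)$ of (\ref{pos}) with a given $(P,S)$. Such a term is determined by the indices $i_a$ with $a\in S$ together with their partners $j_a=i_{M(a)}$. Summing $\prod_{a\in S}|K_{i_aj_a}|^2$ freely over all $j_a$ gives at most $1$. It remains to count the choices of $(i_a)_{a\in S}$. Each $i_a$ has at most $2^{L-\ell}\leq2n/k$ values. For $a\in P$, once $i_a$ is chosen, $i_{a+1}$ has at most $2^{L-\ell-d_a}$ values. So there are at most $(2n/k)^p2^{-\bar d/7}$ choices.

The right side of (\ref{pos}) is thus at most $(18e\,n/k)^p2^{-\bar d/7}$. Since $18e<49$, the lemma follows from (N2). \qed

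\noindent{\em Proof of Theorem 1(a).\/} The geometric mean of (\ref{first}) and (\ref{second}) gives
\beq
\|f_{\tau,O,Q}\|_*\leq7^{k/2}\,n^{k/8}\,k^{-q/4}\,2^{-\bar d/28}.\label{mean}
\eeq
Suppose first that $k\geq L^4$, and sum (\ref{mean}) over the pieces. The $d_a$ with $a\in Q$ contribute at most $L^q$, which is cancelled by $k^{-q/4}$. Each other $d_a$ contributes at most $\sum_{d\geq0}2^{-d/28}<41$. The choices of $\beta$ and of $(O,Q)$ contribute at most $4^k3^k$. Hence
\beq
\|f_k\|_*\leq(492\sqrt7\,n^{1/8})^k\leq(1400\,n^{1/8})^k.
\eeq
If $k<L^4$, we use (\ref{first}) alone, together with $L^2\leq73\cdot2^{L/8}$:
\beq
\|f_k\|_*\leq(4L)^k\,3^k\,6^{k/2}\,k^{k/4}\leq(30L^2)^k\leq(2200\,n^{1/8})^k.
\eeq
Passing to a power of two at most doubled $n$, and $\sqrt3\cdot2200\cdot2^{1/8}<5000$. Apply Lemma 1 and discard the added variables. \qed

\medskip
\noindent{\bf 2.6\; Choosing a different order}

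The element $u$, like the dot product of \cite{S1}, depends on a total order of the unit vectors. The example of Section 2.2 would be harmless in another order. In general, however, no order helps.

\medskip
\noindent{\bf Theorem 2.} {\em There is $c>0$ with the following property. For all large $n$ there is a real $K$ of operator norm at most $1$ such that, in every ordering of the indices, a probability measure for $K$ needs amplitude $R\geq c\,n^{1/8}/(\ln n)^2$.}

\medskip
\noindent{\em Proof.\/} It is enough to treat $n=m^2$. Join pairs of indices independently with probability $10\ln n/n$. By the binomial tail bound, all degrees are at most $\Delta=60\ln n$ with probability tending to $1$.

An ordering cuts the indices into $m$ consecutive blocks of size $m$. There are $N=\binom m2\geq2n/5$ pairs of blocks, and each is left unjoined independently with probability at most $n^{-10}$. So at least half of them are unjoined with probability at most $2^Nn^{-5N}\leq2^nn^{-2n}$. There are at most $n^n$ orderings. Hence some graph has degrees at most $\Delta$ and, in every ordering, at least $n/5$ joined pairs of blocks. Let $K$ be antisymmetric, with entries $\pm1/\Delta$ on the edges of this graph and zero elsewhere. Its operator norm is at most $1$.

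Fix an ordering, and pick one edge for each joined pair of blocks. From these, greedily select edges that neither touch one another nor are joined by an edge of the graph. Each selection rules out at most $2\Delta^2$ edges, so we obtain at least $\delta m^2$ of them, where $\delta=1/(10\Delta^2)$.

Let $p=\lfloor\delta m/4\rfloor$, and call a set of $p$ selected edges good if its $2p$ ends lie in different blocks. Fewer than $p$ edges use up blocks that meet at most $2pm\leq\delta m^2/2$ selected edges. So there are at least $(\delta m^2/2)^p/p!\geq(2m)^p$ good sets.

Define an antisymmetric $m\times m$ matrix $Z$ by $Z_{ab}=\Delta K_{ij}x_ix_j$ if a selected edge joins $i$ in block $a$ to $j$ in block $b$, and $Z_{ab}=0$ otherwise. Put $P(x)=\sum_{|S|=2p}\Pf Z_S$. Its monomials correspond to the good sets. If $I$ is the set of ends of a good set, then $\Pf K_I$ has a single nonzero term, of modulus $\Delta^{-p}$. Its sign is that of the coefficient of $x_I$ in $P$, since the ends are ordered as their blocks are. Using Hadamard's inequality for $|\Pf Z_S|^2=|\det Z_S|$, we get
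\beq
\Big(\frac{2m}{\Delta}\Big)^p\leq\int P\,\dd\mu\leq\Big(\frac{em}{2p}\Big)^{2p}(2p)^{p/2}R^{2p}.
\eeq
Thus $R^2\geq2(2p)^{3/2}/(e^2\Delta m)$. For large $n$ we have $p\geq\delta m/8$, so this is at least a constant times $n^{1/4}/\Delta^4$. \qed

\bigskip
\noindent{\bf 3. Spinor field as a random frame}

A Dirac field has eight Grassmann generators at each lattice site. Following \cite{S1}, we want to obtain their amplitudes from four vectors $A,B,C,D$ that need not be orthonormal.

The parametrization used there has to be changed. It applies a Lorentz transformation to the spinor $(\chi_p,0,\chi_a,0)^T$ with $\chi_p$ and $\chi_a$ real. In either the Dirac or the chiral representation this spinor has $\bar\psi\gamma_5\psi=0$, a condition preserved by Lorentz transformations. So it reaches only a hypersurface in the space of spinors. We use the Gram--Schmidt coefficients directly.

Let $\eta$ be the diagonal metric, of either Euclidean or Lorentzian signature, and let $Y$ be the matrix with columns $A,B,C,D$. Suppose that the leading principal minors of the Gram matrix $Y^T\eta Y$ have the same signs as those of $\eta$. On this open set the Gram--Schmidt process gives a unique and smooth factorization
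\beq
Y=e\,T,\qquad e^T\eta\,e=\eta,\qquad
T=\begin{pmatrix}
\exp q_7&q_1&q_2&q_3\\
0&\exp q_8&q_4&q_5\\
0&0&\exp q_9&q_6\\
0&0&0&\exp q_{10}
\end{pmatrix}.\label{frame}
\eeq
Every orthonormal $e$ and every $q\in\mathbb R^{10}$ occur. The $q_j$ depend only on the Gram matrix, so they are unchanged when all four vectors are rotated together. The sixteen degrees of freedom now divide as follows:

(i) six describe the vierbein $e$;

(ii) eight, $q_1,\ldots,q_8$, give one real number for each Grassmann generator;

(iii) two form a complex scalar $\phi=q_9+\ii q_{10}$.

The numbers in (ii) cannot by themselves be the amplitudes. Fermionic correlation functions are in general complex, whereas real variables under a positive measure have real moments. The scalar removes this obstacle. For $\varepsilon>0$ define, at each site $z$,
\beq
\theta_j(z)=\frac{R}{\varepsilon^2}\,\phi(z)\,q_j(z)\,\hat r_j(z),\qquad j=1,\ldots,8.\label{spinor}
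\eeq

\noindent{\bf Corollary.} {\em Let $K$ be a normalized covariance of a Dirac field on $n/8$ sites, let $R\geq5000\,n^{1/8}$, and let $\varepsilon>0$. Prescribe any vierbein $e(z)$. There is a probability measure on the vector fields $A,B,C,D$, with this vierbein and with all $|q_j|\leq\varepsilon$, under which the averages (\ref{avg}) of all products of the fields (\ref{spinor}) equal the fermionic correlation functions.}

\medskip
\noindent{\em Proof.\/} Draw $(t,s)$ from the measure of Theorem 1(a). Put $q_j(z)=\varepsilon s_j(z)$ for $j\leq8$ and $\phi(z)=\varepsilon t$, and define the vectors by (\ref{frame}). The amplitudes in (\ref{spinor}) are then $Rts_j(z)$. \qed

The change of variables (\ref{frame}) is elementary, and the content of the corollary is that the measure is positive. The size of the amplitudes is not an artifact of (\ref{spinor}). Theorem 1(c) applies to any functions of the frames that one might use in their place.

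\bigskip
\noindent{\bf 4. Taking advantage of locality}

\medskip
\noindent{\bf 4.1\; Covariances made of ordered pairs}

The examples of Section 2 pair the indices in a scrambled way, while a lattice translation preserves lexicographic order. This suggests the following notion.

\medskip
\noindent{\em Definition:\/} A {\em chain} is a set of pairs $(i,j)$ with $i<j$ that can be listed so that both entries strictly increase.

\medskip
\noindent{\bf Theorem 3.} {\em Suppose that the pairs $i<j$ with $K_{ij}\neq0$ are partitioned into chains, and that $|K_{ij}|\leq b_v^2$ on the chain $v$, where $b_v>0$. Then $K$ has a probability measure of the form (\ref{form}) for every $R\geq35\lceil\log_2n\rceil\sum_vb_v$.}

\medskip
\noindent{\em Proof.\/} Put $L=\lceil\log_2n\rceil$ and pad with zeros as before. In a nonzero term of (\ref{wick}), label each $a\in[k]$ by the chain $v_a$ that contains its pair. The labels and the set $O$ determine $M$. Indeed, the $j$-th element of $O$ with label $v$ must be paired with the $j$-th element outside $O$ with that label.

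Fix the type, $O$ and the labels. For $i\in V_a$ with $a\in O$, let $B_{ij}=K_{ij}/b_{v_a}^2$ if $(i,j)$ lies in the chain $v_a$, and let all other entries of $B$ vanish. Each row has at most one nonzero entry. By Lemmas 2 and 3 with $|\mathcal M|=1$, the corresponding piece of $f_k$ has norm at most $6^p\prod_{a=1}^kb_{v_a}$. Summing over types, sets $O$ and labels gives $\|f_k\|_*\leq(8\sqrt6\,L\sum_vb_v)^k$. Now apply Lemma 1. \qed

Some growth with $n$ is unavoidable even for a single chain. Take indices $(y,z,\alpha)$ in lexicographic order, with $y\in\{1,2,3\}$, $z\in\{1,\ldots,\Lambda\}$ and $\alpha\in\{1,2\}$. Let $K$ pair $(y,z,1)$ with $(y+1,z,2)$, with entry $1$. For $z\neq z'$, the set
\beq
I(z,z')=\{(1,z,1),\,(2,z,2),\,(2,z',1),\,(3,z',2)\}
\eeq
has Pfaffian $\sgn(z'-z)$. So the polynomial $\sum_{z\neq z'}x_{I(z,z')}/(z'-z)$ has average $\sum_{z\neq z'}|z-z'|^{-1}\geq2\Lambda(\ln\Lambda-1)$. Hilbert's inequality says that the matrix with off-diagonal entries $1/(z'-z)$ and zero diagonal has norm at most $\pi$. It bounds the polynomial by $\pi\Lambda R^4$. A probability measure therefore needs $R^4\geq\frac2\pi(\ln\Lambda-1)$.

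\bigskip
\noindent{\bf 4.2\; Fermions coupled to a gauge field}

Consider Wilson fermions of bare mass $m_0>0$ on a periodic four-dimensional lattice, with a compact gauge group and a real gauge action. For each gauge field $U$ the Dirac operator is
\beq
\mathcal D=m_0+4-H,\qquad H=\sum_{\mu=1}^4\Big(\frac{1-\gamma_\mu}2\,T_\mu+\frac{1+\gamma_\mu}2\,T_\mu^\dagger\Big),
\eeq
where $T_\mu$ is the unitary covariant shift. Each of the four summands is unitary, so $\|H\|\leq4$. Put $\kappa=4/(m_0+4)$. The Neumann series shows that the entries of $\mathcal D^{-1}$ between sites at lattice distance $\delta$ are at most $\kappa^\delta/m_0$ in modulus, whatever $U$ is.

The determinant of $\mathcal D$ is real because $\gamma_5\mathcal D\gamma_5=\mathcal D^\dagger$. It is nonzero for all $m_0>0$ and positive for large $m_0$, hence positive. So integrating out the fermions leaves a probability distribution for $U$. Given $U$, the fermions are Gaussian, and the nonzero entries of $K$ are those of $\pm\mathcal D^{-1}$.

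Order the generators lexicographically by site and then by internal index, with $N_0$ generators per site. The pairs with a given difference of integer coordinates and given internal indices form a chain. Each displacement on the torus comes from at most $16$ integer differences. Thus we can take
\beq
\sum_vb_v\leq\frac{16N_0^2}{\sqrt{m_0}}\Big(\frac{1+\sqrt\kappa}{1-\sqrt\kappa}\Big)^4,
\eeq
independently of $U$ and of the volume.

We apply Theorem 3 for each $U$, with a common $R$. The functions $\nu_k$ of Lemma 1 can be chosen to depend measurably on $U$, because their defining conditions are closed in $(U,\nu_k)$ and have nonempty compact sections. Averaging over $U$ gives a single probability measure on $(U,t,s)$ with $R=O(\log n)$. It reproduces exactly every correlation function of the interacting theory, with any number of fermion fields and any bounded function of $U$. As in Section 3, it can be read as a measure on gauge fields and frames, with one frame for each colour and flavour.

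\bigskip
\noindent{\bf 5. Conclusion}

We have shown that the literal Grassmann numbers of \cite{S1} can be drawn from a probability distribution, exactly and in finite dimension, and we have found the price. For Gaussian weights the required amplitude has order $n^{1/8}$ in the worst case, and the cost of using smaller amplitudes is $\exp\Theta(n/R^4)$. The same distribution describes spinor fields as small fluctuations of four vectors away from orthonormality.

Several gaps remain. Our measures depend on an ordering of the generators and are not local. The symmetries of the action hold for the correlation functions, but need not hold for the measure. We make no claim that the measures can be sampled efficiently. Interactions are covered only when they amount to a positive mixture of Gaussian weights, as in Section 4.2. Finally, for a single chain the worst-case amplitude lies between constant multiples of $(\log n)^{1/4}$ and $\log n$, and its exact order is open.

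\end{document}
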